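\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[A Greedy Proof of the Recursive Lower Bound for the Monomer-Dimer Problem]{A Greedy Proof of the Recursive Lower Bound\\for the Monomer-Dimer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\lambda_d(p)$ for the entropy of the monomer-dimer tilings of $\mathbb{Z}^d$ in which dimers cover a fraction $p$ of the sites. Federbush and Friedland bounded $\lambda_d(p)$ from below in terms of $\lambda_{d-1}(q)$, for all $d\ge 2$ and $0\le q\le p\le 1$. We give a short counting proof of their inequality: discard the layers that have few continuations, and stack the others greedily. The lower asymptotic matching conjecture for $\mathbb{Z}^d$ follows by a telescoping sum.
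\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} monomer-dimer entropy, recursive lower bound, lower asymptotic matching conjecture.

\section{Introduction}
\label{Intro}
The aim of this paper is to give a simple proof of a recursive inequality for $\lambda_d(p)$, the monomer-dimer entropy of the lattice $\mathbb{Z}^d$ at dimer density $p\in[0,1]$. That this entropy exists was shown by Hammersley \cite{Hamm}. Federbush and Friedland \cite[Theorem 3.1]{FF} proved that for $d\ge 2$ and $0\le q\le p\le 1$
\begin{align}
\label{recur}
\lambda_d(p)\ge \lambda_{d-1}(q)&+(1-q)\log(1-q)-\frac{p-q}{2}\log\frac{p-q}{2}\notag\\
&+\left(1-\frac{p-q}{2}\right)\log\left(1-\frac{p-q}{2}\right)-(1-p)\log(1-p).
\end{align}
From the case $q=p\left(1-\frac1d\right)$ they deduced
\begin{align}
\label{LAMC}
\lambda_d(p)\ge\frac12\left[p\log(2d)-p\log p-2(1-p)\log(1-p)+(2d-p)\log\left(1-\frac{p}{2d}\right)\right],
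\end{align}
which is the Lower Asymptotic Matching Conjecture (LAMC) of \cite{FKLM} for $\mathbb{Z}^d$.

The LAMC has since been proved for all regular bipartite graphs. Gurvits \cite{Gurvits} derived it from Schrijver's permanent inequality \cite{Schrijver}, which can also be reached through stable polynomials \cite{AO}. Csikv\'ari \cite{Csikvari} gave a proof by $2$-lifts and graph limits, extended by Lelarge \cite{Lelarge}. These results are more general than \eqref{LAMC}, and they require considerably more machinery.

For \eqref{recur} itself the only proof we know is the one in \cite{FF}. It cuts a box into levels and prescribes the same numbers of horizontal and vertical dimers at each level. Three counting identities and the Cauchy-Schwarz inequality compare a box of height $2n$ with one of height $n$, and the comparison is iterated up to height $2^s$. The height and then the cross-section are sent to infinity at rational densities, with the help of a finite-volume bound on $\lambda_d$. Continuity of the entropy supplies the remaining densities.

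We keep the levels and the prescribed numbers of dimers, and we meet the same three binomial coefficients. The rest of the argument is replaced by one observation. A layer of a tiling can be turned upside down, and for this reason one can discard layers until each of those left has at least half the original average number of continuations. Tilings are then built one layer at a time with no dead ends. The factor $\frac12$ is paid once per layer, not once per site, so it costs no entropy. A single limit now gives \eqref{recur} for all $p$ and $q$, endpoints included.

The discarding step is borrowed from extremal graph theory, where it shows that a graph of average degree $D$ has a subgraph of minimum degree at least $D/2$ \cite[Proposition 1.2.2]{Diestel}. It is a known elementary way to count walks, see e.g.\ \cite{AR}, and the sharp count is the inequality of Mulholland and Smith \cite{MS} and Blakley and Roy \cite{BR}. Our layers are edges of the transfer graph whose symmetry was exploited by Ciucu \cite{Ciucu} and by Friedland and Peled \cite{FP}. None of these results is assumed below. We use only the limit that defines $\lambda_d(p)$ and Stirling's formula.

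These two facts are recalled in Section \ref{Prelim}. Section \ref{Lower} proves \eqref{recur}, and Section \ref{Conclusions} deduces \eqref{LAMC}.

\section{Preliminary Results}
\label{Prelim}
Let $G$ be a finite graph. A \textit{tiling} of $G$ is a set of pairwise disjoint edges, called \textit{dimers}. The vertices left uncovered are its \textit{monomers}. We write $C(G,\ell)$ for the set of tilings with $\ell$ dimers, and $\#X$ for the cardinality of a set $X$.

Put $[n]=\{1,\dots,n\}$. The graph $G\times[n]$ consists of $n$ copies of $G$, its \textit{levels}, together with a \textit{vertical} edge from $(x,j)$ to $(x,j+1)$ for every vertex $x$ of $G$ and every $j<n$. A box $[m_1]\times\dots\times[m_d]$ is regarded as a graph with the nearest neighbor edges of $\mathbb{Z}^d$. The entropy is defined by
\begin{align}
\label{def}
\lambda_d(p)=\lim_{n\to\infty}\frac{\log\#C(B_n,\ell_n)}{\#B_n}.
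\end{align}
Here $B_n$ is any sequence of $d$-dimensional boxes all of whose sides tend to infinity, and $\ell_n$ is any sequence of integers with $0\le 2\ell_n\le\#B_n$ and $2\ell_n/\#B_n\to p$. The limit exists and is the same for all such sequences, see \cite{Hamm} and \cite[\S 2]{FKLM}.

Set $\eta(x)=x\log x$, with $\eta(0)=0$. Stirling's formula gives $\log k!=\eta(k)-k+O(\log N)$ uniformly for $0\le k\le N$. Hence, for integers $0\le b\le a\le N$ and $N\to\infty$,
\begin{align}
\label{Stirling}
\frac1N\log\binom ab\to\eta(\alpha)-\eta(\beta)-\eta(\alpha-\beta)\quad\text{if}\quad\frac aN\to\alpha,\quad\frac bN\to\beta.
\end{align}
For example, a path with $N$ vertices has $\binom{N-\ell}{\ell}$ tilings with $\ell$ dimers, which gives the familiar formula
\begin{align}
\label{dimone}
\lambda_1(p)=\eta\left(1-\tfrac p2\right)-\eta\left(\tfrac p2\right)-\eta(1-p).
\end{align}

\section{The Recursive Lower Estimate of $\lambda_d(p)$}
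\label{Lower}
In this notation \eqref{recur} reads as follows.

\begin{theorem}
\label{main}
Suppose that $d\ge2$ and $0\le q\le p\le1$, and put $u=\frac{p-q}{2}$. Then
\begin{align}
\label{mainineq}
\lambda_d(p)\ge\lambda_{d-1}(q)+\eta(1-q)-\eta(u)+\eta(1-u)-\eta(1-p).
\end{align}
\end{theorem}

The theorem is the limiting form of one finite inequality.

\begin{lemma}
\label{stack}
Let $G$ be a graph with $N$ vertices, and let $h,v\ge0$ be integers with $2h+2v\le N$. Put
\begin{align}
A=\#C(G,h)\binom{N-2h}{v}\binom{N-2h-v}{v},\qquad M=\binom Nv.
\end{align}
Then for every $n\ge1$
\begin{align}
\label{finite}
\#C\big(G\times[n+1],\,n(h+v)\big)\ge\left(\frac{A}{2M}\right)^n.
\end{align}
\end{lemma}

\textbf{Proof.} We may assume that $A>0$. A \textit{layer} is a triple $(U,\phi,V)$, where $\phi\in C(G,h)$ and $U,V$ are disjoint sets, each consisting of $v$ monomers of $\phi$. Call $U$ its \textit{bottom}, $V$ its \textit{top}, and $(V,\phi,U)$ its \textit{mirror image}. There are $A$ layers and at most $M$ different bottoms.

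As long as some set is the bottom of at least one, but fewer than $\frac{A}{2M}$, of the remaining layers, discard those layers together with their mirror images. Each step discards fewer than $\frac AM$ layers. No set is used twice, so there are at most $M$ steps, and some layers survive. The top of a surviving layer is the bottom of its mirror image, which also survives. Since the process has stopped, this top is the bottom of at least $\frac{A}{2M}$ surviving layers.

Fix the top $V_0$ of a surviving layer, and choose surviving layers
\begin{align*}
(V_0,\phi_1,V_1),\quad(V_1,\phi_2,V_2),\quad\dots,\quad(V_{n-1},\phi_n,V_n)
\end{align*}
in turn. There are at least $\frac{A}{2M}$ choices each time. For $j=1,\dots,n$ place $\phi_j$ on level $j$, and place a vertical dimer from $(x,j)$ to $(x,j+1)$ for each $x\in V_j$. These $n(h+v)$ dimers do not overlap, because $V_{j-1}$ and $V_j$ are disjoint sets of monomers of $\phi_j$. The resulting tiling determines every $\phi_j$ and $V_j$, so different choices give different tilings. \qed

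\medskip
\textbf{Proof of Theorem \ref{main}.} Apply the lemma with
\begin{align*}
G=[n]^{d-1},\quad N=n^{d-1},\quad h=\lfloor qN/2\rfloor,\quad v=\lfloor uN\rfloor,
\end{align*}
noting that $2h+2v\le pN\le N$. Take logarithms in \eqref{finite}, divide by $nN$, and let $n\to\infty$. The graph $G\times[n+1]$ is a $d$-dimensional box and $\frac{2n(h+v)}{(n+1)N}\to p$, so by \eqref{def} the left side tends to $\lambda_d(p)$. The right side is $\frac1N\log\frac{A}{2M}$. By \eqref{def} in dimension $d-1$ and \eqref{Stirling}, it tends to
\begin{align*}
\lambda_{d-1}(q)&+\big[\eta(1-q)-\eta(u)-\eta(1-q-u)\big]\\
&+\big[\eta(1-q-u)-\eta(u)-\eta(1-p)\big]+\big[\eta(u)+\eta(1-u)\big],
\end{align*}
which is the right side of \eqref{mainineq}. \qed

\section{The LAMC for the Integer Lattice}
\label{Conclusions}
As in \cite[\S 6]{FF}, we obtain the LAMC by going up one dimension at a time.

\begin{theorem}
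Inequality \eqref{LAMC} holds for every $d\ge1$ and every $p\in[0,1]$.
\end{theorem}

\textbf{Proof.} Put $u=\frac{p}{2d}$ and $\mu_k=\lambda_k(2ku)+\eta(1-2ku)$ for $k=1,\dots,d$. Formula \eqref{dimone}, and Theorem \ref{main} in dimension $k$ with densities $2ku$ and $2(k-1)u$, give
\begin{align*}
\mu_1=\eta(1-u)-\eta(u),\qquad\mu_k-\mu_{k-1}\ge\eta(1-u)-\eta(u)\quad\text{for }k=2,\dots,d.
\end{align*}
Adding these relations we get
\begin{align}
\lambda_d(p)+\eta(1-p)\ge d\left[\eta\left(1-\tfrac{p}{2d}\right)-\eta\left(\tfrac{p}{2d}\right)\right]
=\frac{2d-p}{2}\log\left(1-\frac{p}{2d}\right)-\frac p2\log\frac{p}{2d},
\end{align}
which is \eqref{LAMC}. \qed

\section{Future Directions}
Lemma \ref{stack} allows any cross-section $G$, bipartite or not, but it depends on the mirror symmetry of the layers. A general regular bipartite graph has no such symmetry, and we do not know whether the full LAMC has a counting proof of the same kind.

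\end{document}
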